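\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{{\rm TP}}
\newcommand{\tc}{{\rm TC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\LARGE Common subspaces of transportation cost spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovska and Ostrovskii (2019) found an infinite uniformly discrete
metric space $M$ whose transportation cost (Lipschitz-free) space
$\tc(M)$ contains no isometric copy of $\ell_1$. We determine all
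Banach spaces which can replace $\ell_1$ in this theorem: they are
exactly the spaces which are not isometric to a subspace of any
$\ell_1^n$. In particular, $\tc(M)$ can fail to contain a
two-dimensional subspace of $\ell_1$. For Banach spaces of dimension
at least three, $M$ can be taken arbitrarily close to equilateral. We
also prove that, for every metric space $M$, if $\tc(M)$ contains no
isometric copy of $\ell_1$, then it contains no isometric copy of any
infinite-dimensional subspace of $L_1$.
\end{abstract}

\section{Introduction}

\subsection{Definitions}

Let $(M,d)$ be a metric space, and let $\tp(M)$ be the space of
finitely supported functions $f:M\to\R$ with $\sum_x f(x)=0$. A {\it
transportation plan} for $f$ is a representation
$f=\sum_{i=1}^n a_i(\1_{x_i}-\1_{y_i})$ with $a_i\ge0$, and its {\it
cost} is $\sum_i a_id(x_i,y_i)$. The least cost $\|f\|$ of a plan for
$f$ is a norm on $\tp(M)$. The completion is the {\it transportation
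cost space} $\tc(M)$. The terminology follows \cite{OO19}, where the
other names of this space are discussed.

We write $f^\pm=\max\{\pm f,0\}$ and $\|f\|_1=\sum_x|f(x)|$. A {\it
coupling for} $f$ is a function $\pi:M\times M\to[0,\infty)$ with
$\sum_y\pi(x,y)=f^+(x)$ and $\sum_x\pi(x,y)=f^-(y)$. The space $M$ is
{\it uniformly discrete} if $\inf_{x\ne y}d(x,y)>0$, and {\it locally
finite} if its bounded subsets are finite.

The {\it weight} of a perfect matching of a finite subset of $M$ is
the sum of the distances between matched points. We call a sequence
of pairs $\{x_k,y_k\}_{k=1}^\infty$ in $M$ {\it minimal} if all of its
points are distinct and, for each $n$, the first $n$ pairs form a
perfect matching of least weight on their $2n$ points.

All Banach spaces are real. Throughout, ``$X$ {\it embeds} into $Z$''
means that $X$ is linearly isometric to a subspace of $Z$. A {\it
plane} is a two-dimensional normed space; it is {\it polyhedral} if
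its unit ball is a polygon. A {\it piecewise affine} function is
continuous and has finitely many pieces.

\subsection{Preliminaries}

We use three known results.

\begin{theorem}[\cite{KMO20}]\label{T:KMO}
If $M$ has at least $2n$ points, then $\ell_1^n$ embeds into $\tc(M)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{OO20}}]\label{T:Match}
The space $\ell_1$ embeds into $\tc(M)$ if and only if $M$ contains a
minimal sequence of pairs.
\end{theorem}

\begin{proposition}[\cite{CJ17,OO20}]\label{P:Known}
Let $O\in M$. If $\ell_1$ does not embed into $\tc(M)$, then $M$ is
uniformly discrete and
\[\sup_{x\ne y}\big(d(x,O)+d(y,O)-d(x,y)\big)<\infty.\]
\end{proposition}

The first assertion of Proposition \ref{P:Known} is Cases (A) and (B)
in the proof of \cite[Theorem 2.1]{OO20}. The second is \cite[Lemma
7]{CJ17}. For metric spaces of this kind the completion has a simple
description.

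\begin{lemma}\label{L:Compl}
Let $M$ be uniformly discrete, and let $\rho:M\to[0,\infty)$ be such
that the function $w(x,y)=d(x,y)-\rho(x)-\rho(y)$, $x\ne y$, is
bounded. Then $\tc(M)$ consists of all functions $f$ with
$\sum_x(1+\rho(x))|f(x)|<\infty$ and $\sum_xf(x)=0$. For each such
$f$,
\begin{equation}\label{E:Coupl}
\|f\|=\min_\pi\sum_{x\ne y}\pi(x,y)d(x,y)
=\sum_x\rho(x)|f(x)|+\min_\pi\sum_{x\ne y}\pi(x,y)w(x,y),
\end{equation}
where $\pi$ runs over the couplings for $f$.
\end{lemma}

\begin{proof}
For $f\in\tp(M)$ formula \eqref{E:Coupl} is standard, see
\cite[Proposition 3.16]{Wea18}. It shows that $\|f\|$ dominates a
positive multiple of $\|f\|_1$ and differs from $\sum\rho|f|$ by at
most a multiple of $\|f\|_1$. So $\|f\|$ is equivalent to
$\sum(1+\rho)|f|$, and this identifies the completion.

Let $f\in\tc(M)$. Every coupling $\pi$ for $f$ gives an absolutely
convergent expansion $f=\sum\pi(x,y)(\1_x-\1_y)$, whence
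$\|f\|\le\sum\pi d$. Take $f_n\in\tp(M)$ converging to $f$, and
optimal couplings $\pi_n$ for $f_n$. Their marginals converge in
$\ell_1(M)$, so $\{\pi_n\}$ is relatively compact in
$\ell_1(M\times M)$. Since $w$ is bounded, any cluster point $\pi$ is
a coupling for $f$ with $\|f\|=\sum\rho|f|+\sum\pi w$.
\end{proof}

For vectors $x,h$ of a normed space, let
\[J(x;h)=\lim_{s\downarrow0}\frac{\|x+sh\|+\|x-sh\|-2\|x\|}{s}.\]
This is the jump at $0$ of the derivative of the convex function
$s\mapsto\|x+sh\|$, and it is preserved by embeddings. If $a_k$ are
the coordinate functionals of $\ell_1$, dominated convergence gives
\begin{equation}\label{E:JumpL1}
J(x;h)=2\sum_{k:\,a_k(x)=0}|a_k(h)|,\qquad x,h\in\ell_1.
\end{equation}

\subsection{Statement of results}

Answering a question of C\'uth and Johanis \cite[Question 2]{CJ17},
Ostrovska and Ostrovskii \cite[Theorem 3.1]{OO19} constructed an
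infinite uniformly discrete metric space $M$ such that $\ell_1$ does
not embed into $\tc(M)$. By Theorem \ref{T:KMO}, no subspace of
$\ell_1^n$ can be avoided in this way. Our main result, Theorem
\ref{T:Main}, says that every other Banach space can:
\medskip

{\it If a Banach space $X$ does not embed into any $\ell_1^n$, then
there is an infinite uniformly discrete metric space $M$ such that
$X$ does not embed into $\tc(M)$.}
\medskip

Since $\ell_1$ is itself a transportation cost space, the content of
the theorem concerns subspaces of $\ell_1$. It shows that the absence
of $\ell_1$ can be visible already in dimension two. For instance,
the span of $(2^{-k})$ and $(3^{-k})$ in $\ell_1$ does not embed into
the transportation cost space of $\N$ with the distances
$2+2^{-i-j}$ (Corollary \ref{C:Plane}). The metric spaces used in the
proof are introduced in Section \ref{S:Family}, and the theorem is
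proved in Section \ref{S:Main}.

The example of \cite{OO19} has all nonzero distances between $1$ and
$2$, while the proof of Theorem \ref{T:Main} produces unbounded
spaces. In Section \ref{S:Bounded} we show that if $\dim X\ge3$, then
all nonzero distances of $M$ can be placed in $[2,2+\ep]$ (Theorem
\ref{T:Bounded}). We leave open whether every non-polyhedral plane
can be avoided with a bounded $M$.

Section \ref{S:L1} strengthens the conclusion of \cite[Theorem
3.1]{OO19} for the original example, and for all other examples as
well. Theorem \ref{T:L1} states:
\medskip

{\it If $\ell_1$ does not embed into $\tc(M)$, then no
infinite-dimensional subspace of any $L_1(\mu)$ embeds into
$\tc(M)$.}
\medskip

No finite-dimensional subspace of $\ell_1$ can be added to this
conclusion (Proposition \ref{P:Sharp}).

\subsection{Remarks on earlier work}

The closest results are \cite[Theorem 3.1]{OO19} and Theorems
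\ref{T:KMO} and \ref{T:Match}. In \cite{OO20}, Theorem \ref{T:Match}
was applied to five further spaces proposed in \cite{CJ17}. It was
shown in \cite{OO23} that if $\tc(M)$ contains $\ell_1$
isometrically, then it contains a $1$-complemented isometric copy of
it. Haller \cite{Hal26} solved a problem with the opposite
quantifier: the spaces which embed into $\tc(M)$ for {\it some}
finite $M$ are exactly the finite-dimensional polyhedral ones. Our
theorems have no almost isometric analogue, because every
infinite-dimensional $\tc(M)$ contains an asymptotically isometric
copy of $\ell_1$ \cite{CJ17}.

The coupling used in Section \ref{S:Family} is the classical
Hoeffding--Fr\'echet one, see \cite[Section 3.1]{RR98}. In Section
\ref{S:L1}, the use of almost disjoint sequences in $L_1$ goes back
to Kadec and Pe\l czy\'nski \cite{KP62}. The condition in Lemma
\ref{L:Pairs} is a relative of the long trapezoid property of
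Proch\'azka and Rueda Zoca \cite{PR18}, and the function $\varphi$ in
Lemma \ref{L:Pot} plays the role of the radii in \cite[Lemma
4]{CJ17}.

\section{A family of spaces with explicit transportation
cost}\label{S:Family}

Let $r=(r_i)$ and $t=(t_i)$ be sequences such that
\[1\le r_1\le r_2\le\dots,\qquad 1\ge t_1>t_2>\dots,\qquad t_i\to0.\]
Put $\tau_i=t_i-t_{i+1}$. Denote by $M(r,t)$ the set $\N$ with the
distances
\[d(i,j)=r_i+r_j+t_it_j,\qquad i\ne j.\]
This is a uniformly discrete metric space, since
$d(i,k)+d(k,j)\ge r_i+r_j+2$ for distinct $i,j,k$. It is locally
finite if $r_i\to\infty$. Lemma \ref{L:Compl} applies with
$\rho(i)=r_i$. For $f=(f_i)\in\tc(M(r,t))$ set
\[A_p(f)=\sum_{i\le p}f_i^+,\qquad B_q(f)=\sum_{j>q}f_j^-,\qquad
G_{p,q}=A_p-B_q.\]
The functions $A_p$ and $B_q$ are convex. Since
$G_{p,q}(f)=\sum_{i\le p}f_i^++\sum_{j\le q}f_j^--\|f\|_1/2$, we have
\begin{equation}\label{E:Sym}
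G_{p,q}(f)=G_{q,p}(-f).
\end{equation}

\begin{lemma}\label{L:Norm}
For every $f\in\tc(M(r,t))$,
\begin{equation}\label{E:Norm}
\|f\|=\sum_ir_i|f_i|+\sum_{p,q\ge1}\tau_p\tau_q\,G_{p,q}(f)^+.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be a coupling for $f$. As $t_i=\sum_{p\ge i}\tau_p$,
\[\sum_{i,j}\pi(i,j)t_it_j
=\sum_{p,q}\tau_p\tau_q\sum_{i\le p,\ j\le q}\pi(i,j).\]
The mass leaving $\{1,\dots,p\}$ is $A_p(f)$, and at most $B_q(f)$ of
it arrives beyond $q$. So the inner sum is at least $G_{p,q}(f)^+$.
Now let $\pi(i,j)$ be the length of
\[[A_{i-1}(f),A_i(f)]\cap[B_j(f),B_{j-1}(f)].\]
This is a coupling for $f$. For it, the inner sum is the length of
$[0,A_p(f)]\cap[B_q(f),\|f\|_1/2]$, which equals $G_{p,q}(f)^+$ for
all $p,q$. It remains to apply \eqref{E:Coupl}.
\end{proof}

\begin{lemma}\label{L:Jump}
Let $f,g\in\tc(M(r,t))$, $p,q\ge1$, and $c>0$.
\begin{enumerate}[{\rm (a)}]
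\item If $f_i=0\ne g_i$ for some $i$, then $J(f;g)>0$.
\item If $G_{p,q}(f)=0$ and $|G_{p,q}(f+sg)|\ge cs$ for all small
$s>0$, then $J(f;g)\ge c\tau_p\tau_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $G_{p,q}^+=\max\{A_p,B_q\}-B_q$ into \eqref{E:Norm}, we
get
\[\|f\|=\sum_i\Big(r_if_i^++\big(r_i-t_1(t_1-t_i)\big)f_i^-\Big)
+\sum_{p,q}\tau_p\tau_q\max\{A_p(f),B_q(f)\}.\]
All coefficients are positive, so every summand $F$ is convex.
Therefore the second difference $F(f+sg)+F(f-sg)-2F(f)$ of any one
summand is a lower bound for the second difference of the norm. The
$i$th summand of the first sum gives (a).

For (b), take $F=\max\{A_p,B_q\}$. If $G_{p,q}(f+sg)\ge cs$, then
\[F(f+sg)\ge B_q(f+sg)+cs,\quad F(f-sg)\ge B_q(f-sg),\quad
F(f)=B_q(f).\]
By convexity of $B_q$, the second difference of $F$ is at least $cs$.
If $G_{p,q}(f+sg)\le-cs$, use $A_p$ in place of $B_q$.
\end{proof}

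\section{On subspaces common to all infinite-dimensional
$\tc(M)$}\label{S:Main}

\begin{theorem}\label{T:Main}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $X$ embeds into $\tc(M)$ for every infinite metric space $M$.
\item $X$ embeds into $\tc(M)$ for every infinite, uniformly
discrete, locally finite metric space $M$.
\item $X$ embeds into $\ell_1^n$ for some $n$.
\end{enumerate}
\end{theorem}

We first reduce the problem to planes.

\begin{lemma}\label{L:Plane}
A closed subspace $X$ of $\ell_1$ which embeds into no $\ell_1^n$
contains a plane whose norm is non-differentiable on infinitely many
lines through the origin. In particular, this plane is not
polyhedral.
\end{lemma}

\begin{proof}
Restrict the coordinate functionals $a_k$ to $X$. If they were all
multiples of finitely many functionals, then grouping the terms of
$\sum|a_k(x)|$ would give an embedding into some $\ell_1^n$. So there
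is an infinite set $I$ such that the $a_k$, $k\in I$, are pairwise
linearly independent on $X$. For distinct $k,l\in I$, the equation
$a_k(x)a_l(y)=a_l(x)a_k(y)$ defines a closed nowhere dense subset of
$X\times X$. By Baire's theorem some pair $(x,y)$ lies in none of
these sets. The kernels of the $a_k$, $k\in I$, meet the span of $x$
and $y$ in distinct lines, and \eqref{E:JumpL1} applies.
\end{proof}

A {\it corner} of a plane $Y$ is a unit vector $x$ with $J(x;h)>0$
for some $h\in Y$. There are at most countably many corners. For each
corner $x$ fix a unit vector $h_x\in Y$ not parallel to $x$, and put
\[\omega_x(\delta)=\sup_{0<|s|\le\delta}J(x+sh_x;h_x),\qquad
\omega_x(0)=0.\]
The jumps of a monotone function on $[-1,1]$ are summable, and $s=0$
is excluded. Hence $\omega_x(\delta)\to0$ as $\delta\to0$. The next
proposition shows that, for a non-polyhedral plane in $\tc(M(r,t))$,
this convergence has to be slow at some corner.

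\begin{proposition}\label{P:Polygon}
Let $Y$ be a plane in $\tc(M(r,t))$, and let
\[\beta_q=\sup\Big\{\sum_{j>q}|y_j|:\ y\in Y,\ \|y\|\le1\Big\}.\]
Suppose that $\omega_x(C\beta_q)/\tau_q\to0$ as $q\to\infty$ for
every corner $x$ of $Y$ and every $C>0$. Then $Y$ is polyhedral.
\end{proposition}

\begin{proof}
Note that $\beta_q\to0$, because $Y$ is finite-dimensional.

\begin{lemma}\label{L:Tail}
Let $0\ne x\in Y$. If $A_p(x)=0$, but $A_p$ does not vanish
identically on any neighborhood of $x$ in $Y$, then $B_q(x)=0$ for
all large $q$.
\end{lemma}

\begin{proof}
We may assume $\|x\|=1$. There is $i\le p$ such that $x_i=0$ and the
$i$th coordinate is not identically zero on $Y$; otherwise $A_p$
would vanish near $x$. By Lemma \ref{L:Jump}(a), $x$ is a corner.
Choose $h=\pm h_x$ with $h_i>0$. Then there are $\alpha,s_0>0$ such
that $A_p(x+sh)=\alpha s$ for $0\le s\le s_0$.

The sequence $B_q(x)$ is nonincreasing, so if the lemma fails, then
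$B_q(x)>0$ for all $q$. Let $q$ be so large that
$\beta_q\le\alpha/2$ and $2\beta_q/\alpha<s_0$. The function
$s\mapsto B_q(x+sh)$ is $\beta_q$-Lipschitz. Hence
$s\mapsto G_{p,q}(x+sh)$ increases on $[0,s_0]$ at rate at least
$\alpha/2$, starting from a value in $[-\beta_q,0)$. So it vanishes
at a point of $(0,2\beta_q/\alpha]$. Lemma \ref{L:Jump}(b) gives
\[\omega_x(2\beta_q/\alpha)\ge\frac\alpha2\,\tau_p\tau_q\]
for all large $q$, contrary to the hypothesis.
\end{proof}

Let $p$ be the first coordinate which is not identically zero on $Y$,
and take $0\ne x\in Y$ with $x_p=0$. Lemma \ref{L:Tail} applies to
both $x$ and $-x$, so $x_j=0$ for all large $j$. Thus the kernels of
the nonzero coordinates on $Y$ form a finite family of lines. There
are at least two such lines, since the coordinates separate points.
They divide $Y$ into finitely many closed sectors, on each of which
no coordinate changes sign.

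Fix one sector, and now let $x,y$ denote vectors spanning its
boundary rays. On this sector the first sum in \eqref{E:Norm} and all
$A_p$, $B_q$ are linear. The function $G_{p,q}^+$ is also linear
there, unless $G_{p,q}(x)$ and $G_{p,q}(y)$ have strictly opposite
signs, in which case it has two linear pieces. As $x$ and $y$ can be
interchanged, it suffices to show that only finitely many pairs
$(p,q)$ satisfy
\begin{equation}\label{E:Cross}
G_{p,q}(x)<0<G_{p,q}(y).
\end{equation}

Suppose there are infinitely many. Since $A_p(x)\to\|x\|_1/2>0$ and
$B_q(x)\to0$, the number $\min\{p,q\}$ is bounded over these pairs.
So infinitely many of them have the same $p$, or infinitely many have
the same $q$. By \eqref{E:Sym}, passing to the opposite sector if
necessary, we may assume that they have the same $p$. Then
\eqref{E:Cross} implies that $A_p(x)=0$, that $B_q(x)>0$ for all $q$,
and that $A_p(x+sy)=sA_p(y)>0$ for $s>0$. This contradicts Lemma
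\ref{L:Tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The implication (iii)$\Rightarrow$(i) follows from Theorem
\ref{T:KMO}, and (i)$\Rightarrow$(ii) is trivial. Suppose that (ii)
holds and (iii) fails. The transportation cost space of $\N$ with its
usual metric is isometric to $\ell_1$, see \cite{God10}. So $X$
embeds into $\ell_1$, and by Lemma \ref{L:Plane} it contains a
non-polyhedral plane $Y$.

Enumerate the corners of $Y$ as $x^1,x^2,\dots$, and let
$t_i=2^{-i}$. Choose $1\le r_1\le r_2\le\dots$ tending to infinity so
fast that
\[\omega_{x^k}(q/r_{q+1})\le\tau_q/q\qquad\hbox{for all }k\le q.\]
By (ii), $Y$ embeds into $\tc(M(r,t))$. Whatever the embedding is,
\eqref{E:Norm} gives $\beta_q\le1/r_{q+1}$. Hence
$\omega_{x^k}(C\beta_q)\le\tau_q/q$ for $q\ge\max\{k,C\}$. By
Proposition \ref{P:Polygon}, $Y$ is polyhedral, a contradiction.
\end{proof}

For some planes no growth of $r$ is needed.

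\begin{corollary}\label{C:Plane}
Let $M$ be $\N$ with $d(i,j)=2+2^{-i-j}$ for $i\ne j$. The plane
spanned in $\ell_1$ by $(2^{-k})_{k\ge1}$ and $(3^{-k})_{k\ge1}$ does
not embed into $\tc(M)$.
\end{corollary}

\begin{proof}
The norm of this plane is $\|(a,b)\|=\sum_k|2^{-k}a+3^{-k}b|$. By
\eqref{E:JumpL1}, its corners are the unit vectors on the lines
$a=-(2/3)^kb$, $k\ge1$. So it is not polyhedral. These lines
accumulate only at the line $a=0$, which contains no corner. Hence
each $\omega_x$ vanishes near $0$, and the hypothesis of Proposition
\ref{P:Polygon} would hold for any embedding.
\end{proof}

\section{On almost equilateral spaces}\label{S:Bounded}

\begin{theorem}\label{T:Bounded}
Let $X$ be a Banach space of dimension at least $3$ which embeds into
no $\ell_1^n$, and let $\ep>0$. There is an infinite metric space $M$
with all nonzero distances in $[2,2+\ep]$ such that $X$ does not
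embed into $\tc(M)$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{L:Three}
Let $X$ be a three-dimensional subspace of $\tc(M(r,t))$ which embeds
into $\ell_1$. Then the functionals $v_i(f)=f_i$ on $X$ are multiples
of finitely many functionals.
\end{lemma}

\begin{proof}
Fix $h\in X$ and $c>0$. By \eqref{E:JumpL1}, the set
$\{x\in X:J(x;h)\ge c\}$ is covered by the kernels of finitely many
functionals which do not vanish at $h$. Consequently:
\begin{itemize}
\item[$(*)$] For $x,z,h\in X$ and $c>0$, the points $(s,\xi)\in\R^2$
with $J(x+sz+\xi h;h)\ge c$ lie on the graphs of finitely many affine
functions of $s$.
\end{itemize}
We shall also use two elementary facts. A continuous function on an
interval whose graph is covered by finitely many lines is piecewise
affine. If a convergent sum of convex functions is affine on an
interval, then so is every summand.

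Suppose the lemma fails. Then there are $j_1<j_2<\dots$ such that the
$v_{j_n}$ are pairwise linearly independent and $v_{j_n}/\|v_{j_n}\|$
converges to some $v\in X^*$. Let $W=\ker v$, and choose $z$ with
$v(z)=1$. Let $p$ be the first index with $v_p|_W\ne0$. Choose a
basis $e,h$ of $W$ with $v_p(e)=0$ and $v_p(h)=1$.
\medskip

{\bf Case 1:} $e$ has infinite support. Replacing $e$ by $-e$ if
necessary, we have $B_q(e)>0$ for all $q$. Let $q$ be so large that
$\sum_{j>q}|v_j(h)|\le1/2$. Since $v_i(h)=0$ for $i<p$, on the
half-space $\{v_p\ge0\}$ the function $G_{p,q}$ increases in the
direction $h$ at rate at least $1/2$. Also $G_{p,q}(e)=-B_q(e)$. So
$G_{p,q}$ vanishes at a point
\[x^q=e+\lambda_qh,\qquad 0<\lambda_q\le2B_q(e).\]
As $v_p(x^q)>0$, the same monotonicity gives a continuous function
$\xi$ near $0$, with $\xi(0)=0$, such that $G_{p,q}=0$ and $v_p>0$
along the curve $\gamma(s)=x^q+sz+\xi(s)h$.

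By Lemma \ref{L:Jump}(b), $J(\gamma(s);h)\ge\tau_p\tau_q/2$. By
$(*)$, $\xi$ is piecewise affine. Hence there is $s_0>0$ such that
$\gamma$ and $A_p\circ\gamma$ are affine on $[-s_0,0]$ and on
$[0,s_0]$. Since $B_q\circ\gamma=A_p\circ\gamma$, every
$(v_j\circ\gamma)^-$ with $j>q$ is affine on both intervals. Now
$v(\gamma(\pm s_0))=\pm s_0$, so for large $n$
\[v_{j_n}(\gamma(-s_0))<0<v_{j_n}(\gamma(s_0)).\]
The change of sign cannot occur inside either interval, and therefore
$v_{j_n}(x^q)=0$ for all large $n$.

Since $0<\lambda_q\to0$, we can apply this to two values of $q$ with
different $\lambda_q$. It follows that $v_{j_n}$ vanishes on $W$ for
all large $n$. This contradicts pairwise linear independence.
\medskip

{\bf Case 2:} $e$ has finite support. Let $a$ and $b$ be its least
and greatest elements, so that $1\le p<a<b$. The function
$U=G_{a-1,b}$ is invariant under translation by multiples of $e$, and
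\[G_{a,b}=U+v_a^+,\qquad G_{a-1,b-1}=U-v_b^-.\]
Put $u(s)=U(h+sz)$ for $s\in\R$.

If $u(s)<0$, choose $\xi$ such that $x=h+sz+\xi e$ satisfies
$v_a(x)=-u(s)>0$. Then $G_{a,b}(x)=0$, and Lemma \ref{L:Jump}(b)
gives $J(x;e)\ge|v_a(e)|\tau_a\tau_b$. By $(*)$, $\xi$ is the value
at $s$ of one of finitely many fixed affine functions. Hence the same
is true of $u(s)=-v_a(x)$. If $u(s)>0$, we reach the same conclusion
using $G_{a-1,b-1}$ and the point $x=h+sz+\xi e$ with
$v_b(x)=-u(s)<0$.

Thus $u$ is piecewise affine, and so is
$B_b(h+sz)=A_{a-1}(h+sz)-u(s)$. But for large $n$ we have $j_n>b$,
$v_{j_n}(e)=0$ and $v_{j_n}(z)\ne0$. The numbers
$-v_{j_n}(h)/v_{j_n}(z)$ are then distinct, and each of them is a
break point of $B_b(h+sz)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Bounded}]
If $X$ does not embed into $\ell_1$, take $\N$ with all nonzero
distances equal to $2$; for this space $\|f\|=\|f\|_1$. Otherwise
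apply Lemma \ref{L:Plane}. Let $x$ be an accumulation point of the
corners of the resulting plane, and complete it to a basis $x,y$ of
that plane. Then $\phi(s)=\|x+sy\|$ has infinitely many points of
non-differentiability in $(-1,1)$. We may replace $X$ by a
three-dimensional subspace containing $x$ and $y$.

For each $m$ there is $\eta(m)>0$ such that every piecewise affine
function with at most $m$ break points is at uniform distance at
least $\eta(m)$ from $\phi$ on $[-1,1]$. Indeed, fix $m+1$ disjoint
open intervals on none of which $\phi$ is affine; every such function
is affine on one of them. Let $r_i=1$ for all $i$, and choose $t$
with $t_1^2\le\ep$ and $t_n\le\eta(n^3)/n$ for all $n$. Put
$M=M(r,t)$.

Suppose that $X\subset\tc(M)$. By Lemma \ref{L:Three}, $[-1,1]$
splits into finitely many, say $k$, intervals on which no coordinate
of $x+sy$ changes sign. In formula \eqref{E:Norm} for $\phi(s)$,
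delete the terms with $\max\{p,q\}\ge n$. What remains is piecewise
affine with at most $kn^2$ break points. Since
$G_{p,q}(f)^+\le\|f\|$, the deleted terms add up to at most
$2t_n(\|x\|+\|y\|)$. So for $n\ge k$
\[\eta(n^3)\le2(\|x\|+\|y\|)\,\eta(n^3)/n,\]
which is false for large $n$.
\end{proof}

\section{On subspaces of $L_1$ in $\tc(M)$}\label{S:L1}

In the preceding sections $M$ was allowed to depend on $X$. For
infinite-dimensional subspaces of $L_1$ this is unnecessary: any $M$
which excludes $\ell_1$ excludes them all.

\begin{theorem}\label{T:L1}
Let $M$ be a metric space. If some infinite-dimensional subspace of
$\tc(M)$ embeds into a space $L_1(\mu)$, then $\ell_1$ embeds into
$\tc(M)$.
\end{theorem}

\begin{proof}
Let $X\subset\tc(M)$ be closed, separable and infinite-dimensional,
and let $T:X\to L_1(\mu)$ be a linear isometry. Assume that $\ell_1$
does not embed into $\tc(M)$. By Proposition \ref{P:Known}, Lemma
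\ref{L:Compl} applies with $\rho=d(\cdot,O)$, and $-K\le w\le0$ for
some $K<\infty$. We shall construct a minimal sequence of pairs,
contradicting Theorem \ref{T:Match}.

Call a sequence in $\tc(M)$ {\it escaping} if each point of $M$ lies
in the supports of only finitely many of its terms. In the first
lemma it is essential that the vectors are normalized in
$\|\cdot\|_1$; their transportation costs may be unbounded.

\begin{lemma}\label{L:Seq}
There is an escaping sequence $(g_k)$ in $X$ with $\|g_k\|_1=2$ such
that, for every nonempty finite $S\subset\N$ and all signs
$\theta_k=\pm1$,
\begin{equation}\label{E:Almost}
\sum_{k\in S}\|g_k\|-\Big\|\sum_{k\in S}\theta_kg_k\Big\|
\le\sum_{k\in S,\ k>\min S}2^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
First, disjointly supported $f,g\in\tc(M)$ satisfy
\begin{equation}\label{E:Disj}
\|f+g\|\ge\|f\|+\|g\|-K\|g\|_1.
\end{equation}
To see this, let $\pi$ be an optimal coupling for $f+g$, and let
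$\pi'$ be its restriction to $\supp f\times\supp f$. The mass of
$\pi-\pi'$ is at most $\|g\|_1$. The marginals of $\pi'$ are dominated
by $f^+$ and $f^-$, so $\pi'\le\pi''$ for some coupling $\pi''$ for
$f$. As $-K\le w\le0$, we get $\sum\pi w\ge\sum\pi''w-K\|g\|_1$. Now
\eqref{E:Disj} follows from \eqref{E:Coupl} and
$\sum\rho|g|\ge\|g\|$.

All elements of $X$ are supported in one countable set $M_0$. Since
$\dim X=\infty$, we can choose inductively finite sets
$F_1\subset F_2\subset\dots$ with union $M_0$, and vectors $e_n\in X$
with $\|e_n\|_1=1$, such that $e_n$ vanishes on $F_n$ and
$\sum_{x\in F_{n+1}}|e_n(x)|\ge3/4$. The sequence $(e_n)$ is
escaping, and for finite sums
\begin{equation}\label{E:Hump}
\Big\|\sum a_ne_n\Big\|_1\ge\frac12\sum|a_n|.
\end{equation}
By \eqref{E:Disj}, $\limsup_n(\|f\|+\|e_n\|-\|f\pm e_n\|)\le K$ for
$f\in\tp(M)$, and by density for all $f\in\tc(M)$. The identity
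$\min\{|a|,|b|\}=|a|+|b|-\frac12(|a+b|+|a-b|)$ now yields
\begin{equation}\label{E:Overlap}
\limsup_n\int\min\{|Tf|,|Te_n|\}\,d\mu\le K,\qquad f\in X.
\end{equation}

There is a unit vector $f_0\in X$ such that every element of $TX$
vanishes a.e.\ on $\{Tf_0=0\}$. Indeed, let $(f_k)_{k\ge1}$ be dense
in the unit sphere of $X$. The functions $Tf_k$ live on a
$\sigma$-finite set, and by Fubini's theorem the normalization of
$\sum_k2^{-k}c_kf_k$ works for almost every $(c_k)\in[0,1]^\N$.
Replacing $\mu$ by $|Tf_0|\mu$ and $Tf$ by $Tf/|Tf_0|$, we may assume
that $\mu$ is a probability measure and $|Tf_0|=1$.

Apply \eqref{E:Overlap} to multiples of $f_0$. Passing to a
subsequence, we get $\int\min\{2^n,|Te_n|\}\,d\mu\le K+1$ for all
$n$. Let $u_n$ be the truncation of $Te_n$ at the levels $\pm2^n$.
Then $(u_n)$ is bounded in $L_1(\mu)$, and
$\mu\{u_n\ne Te_n\}\le(K+1)2^{-n}$. By Koml\'os's theorem
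\cite{Kom67}, a bounded sequence in $L_1(\mu)$ has a subsequence
whose arithmetic means converge a.e.\ to an integrable function. In
view of the Borel--Cantelli lemma, we may therefore assume that the
arithmetic means of $(Te_n)$ converge a.e.\ to a finite limit. Put
\[h_N=\frac1N\Big(\sum_{N<n\le2N}e_n-\sum_{2N<n\le3N}e_n\Big).\]
Then $Th_N\to0$ a.e., while $\|h_N\|_1\ge1$ by \eqref{E:Hump}. So
$g_N=2h_N/\|h_N\|_1$ is an escaping sequence with $Tg_N\to0$ a.e.

By dominated convergence, we can pass to a subsequence for which
\[2\int\min\Big\{\sum_{j<k}|Tg_j|,\ |Tg_k|\Big\}\,d\mu\le2^{-k}
\qquad\hbox{for all }k.\]
Since $|a|+|b|-|a+b|\le2\min\{|a|,|b|\}$, adding the vectors
$\theta_kg_k$ one at a time gives \eqref{E:Almost}.
\end{proof}

Next we replace the vectors $g_k$ by pairs of points. Given pairs
$\{x_k,y_k\}$, $k\in S$, with all points distinct, let $\exc(S)$ be
the excess of $\sum_{k\in S}d(x_k,y_k)$ over the least weight of a
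perfect matching of these points. It is nondecreasing in $S$.

\begin{lemma}\label{L:Pairs}
There is a sequence of pairs $\{x_k,y_k\}$ in $M$, with all points
distinct, such that for all $k,m\in\N$
\begin{equation}\label{E:Exc}
\lim_{n\to\infty}\ \sup\big\{\exc(\{k\}\cup S):\
S\subset\{n,n+1,\dots\},\ |S|\le m\big\}=0.
\end{equation}
\end{lemma}

\begin{proof}
An optimal coupling for $g_k$ is a probability distribution on
$M\times M$. Let $(x_k,y_k)$ be independent random pairs with these
distributions, and put $\zeta_k=\1_{x_k}-\1_{y_k}$. Then
$\E\zeta_k=g_k$ and $\E\|\zeta_k\|=\|g_k\|$. For finite $S$ let
\[\Delta(S)=2^{-|S|}\sum_{\theta\in\{-1,1\}^S}
\Big(\sum_{k\in S}\|\zeta_k\|
-\Big\|\sum_{k\in S}\theta_k\zeta_k\Big\|\Big).\]
By the triangle inequality, each term is nonnegative and $\Delta(S)$
is nondecreasing in $S$. For $n>k$ put
$\Delta_{k,n}=\sup_N\Delta(\{k\}\cup\{n,\dots,N\})$. Jensen's
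inequality, \eqref{E:Almost} and monotone convergence give
$\E\Delta_{k,n}\le2^{1-n}$. So, almost surely,
$\lim_n\Delta_{k,n}=0$ for every $k$.

Fix such an outcome, with $x_k\in\supp g_k^+$ and $y_k\in\supp g_k^-$
for all $k$. As $(g_k)$ is escaping, we can keep an infinite set of
indices for which all points are distinct. It remains to check that
$\exc(S)\le2^{|S|}\Delta(S)$ for finite sets $S$ of these indices.
The union of the matching $\{x_ky_k\}_{k\in S}$ and a perfect
matching of least weight is a bipartite graph. A two-coloring of it
determines signs $\theta_k$ such that $\sum_{k\in S}\theta_k\zeta_k$
can be transported along the second matching. The corresponding term
in the definition of $\Delta(S)$ is at least $\exc(S)$.
\end{proof}

Condition \eqref{E:Exc} passes to subsequences. Let $Z$ denote the
set of points of the current sequence of pairs. For any
$\varphi:Z\to\R$, replacing $d(a,b)$ by
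$d(a,b)-\varphi(a)-\varphi(b)$ changes the weights of all perfect
matchings of a given set by the same amount. So it affects neither
$\exc$ nor minimality.

\begin{lemma}\label{L:Pot}
After passing to a subsequence, there is $\varphi:Z\to\R$ such that
$\widetilde w(a,b)=d(a,b)-\varphi(a)-\varphi(b)$ satisfies
\begin{equation}\label{E:Pot}
\widetilde w(x_k,y_k)=0\ \hbox{ for all }k,\qquad
\liminf_{b}\widetilde w(a,b)\ge0\ \hbox{ for all }a\in Z,
\end{equation}
where $b$ leaves every finite subset of $Z$.
\end{lemma}

\begin{proof}
Since $w$ is bounded, we may assume that the following limits exist:
\[\alpha(a)=\lim_nw(a,x_n),\qquad\beta(a)=\lim_nw(a,y_n)\qquad
(a\in Z),\]
\[c_{xx}=\lim_k\alpha(x_k),\quad c_{yx}=\lim_k\alpha(y_k),\quad
c_{xy}=\lim_k\beta(x_k),\quad c_{yy}=\lim_k\beta(y_k),\]
and $D=\lim_kw(x_k,y_k)$. Add a constant $\lambda$ to $\rho$ at all
$x_k$ and a constant $\lambda'$ at all $y_k$, where
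$\lambda+\lambda'=D$ and $2(\lambda-\lambda')=c_{xx}-c_{yy}$. Keep
the same notation for the new $\rho$, $w$ and limits. Now
$w_k:=w(x_k,y_k)\to0$ and $c_{xx}=c_{yy}=:c$.

We apply \eqref{E:Exc} to three kinds of competing matchings. The
matchings $\{x_kx_n,y_ky_n\}$ and $\{x_ky_n,y_kx_n\}$ give, as
$n\to\infty$,
\begin{equation}\label{E:Two}
w_k\le\alpha(x_k)+\beta(y_k),\qquad w_k\le\beta(x_k)+\alpha(y_k).
\end{equation}
In particular, $c\ge0$. The matchings $\{x_kx_n,y_kx_l,y_ny_l\}$ and
$\{x_ky_n,y_ky_l,x_nx_l\}$ give, as $l\to\infty$ and then
$n\to\infty$,
\begin{equation}\label{E:ThreePairs}
w_k\le\alpha(x_k)+\alpha(y_k)+c,\qquad
w_k\le\beta(x_k)+\beta(y_k)+c.
\end{equation}
Finally, take
$\{x_{n_1}y_{n_2},\dots,x_{n_{m-1}}y_{n_m},x_{n_m}y_{n_1}\}$ and let
$n_m,\dots,n_1$ tend to infinity in this order. We obtain
$(m-1)c_{xy}+c_{yx}\ge0$ for all $m\ge2$. Hence $c_{xy}\ge0$, and by
symmetry $c_{yx}\ge0$.

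Put $\gamma=\min\{\alpha,\beta\}$. The sequences $\gamma(x_k)$ and
$\gamma(y_k)$ have nonnegative limits. Moreover,
\[w_k\le\gamma(x_k)+\gamma(y_k)\qquad\hbox{for all large }k.\]
If $c=0$, this is \eqref{E:Two} together with \eqref{E:ThreePairs}.
If $c>0$, it follows from \eqref{E:Two}, because
$\alpha(x_k)+\alpha(y_k)$ and $\beta(x_k)+\beta(y_k)$ have positive
limits while $w_k\to0$. Discard the finitely many exceptional pairs.

Let $\psi(x_k)$ be the point of $[w_k-\gamma(y_k),\gamma(x_k)]$
nearest to $0$, and let $\psi(y_k)=w_k-\psi(x_k)$. Then
$\psi\le\gamma$ on $Z$, and $\psi(x_k),\psi(y_k)\to0$. For
$\varphi=\rho+\psi$ we get $\widetilde w(x_k,y_k)=0$ and
$\liminf_b\widetilde w(a,b)=\gamma(a)-\psi(a)\ge0$.
\end{proof}

We now complete the proof of Theorem \ref{T:L1}, computing all
weights with $\widetilde w$. By \eqref{E:Pot}, after passing to a
subsequence we have $\widetilde w(a,b)\ge-1/k$ whenever $b$ is in the
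$k$th pair and $a$ is in an earlier pair. Call an edge $ab$ in $Z$
{\it negative} if $\widetilde w(a,b)<0$.

Suppose that a finite set meets all negative edges. After we discard
finitely many pairs, all edges have nonnegative weight and the pairs
themselves have weight $0$. So the remaining sequence is minimal.

Otherwise there are pairwise disjoint negative edges $a_nb_n$,
$n\in\N$. Put $\eta_n=-\widetilde w(a_n,b_n)>0$. The choice of the
subsequence above implies $\eta_n\to0$. Using this and \eqref{E:Pot},
we select inductively a subsequence of these edges such that, for
every $n\ge2$,
\[\widetilde w(a,b)\ge-2^{-n}\min_{m<n}\eta_m\]
whenever $b\in\{a_n,b_n\}$, $a\in\{a_1,b_1,\dots,a_n,b_n\}$ and
$a\ne b$. Consider a perfect matching of $\{a_1,b_1,\dots,a_N,b_N\}$
other than $\{a_nb_n\}_{n\le N}$. Let $m$ be the first index for which
it does not contain $a_mb_m$. Each of its edges other than $a_nb_n$,
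$n<m$, has its later endpoint in a pair with index $n>m$, and each
such $n$ accounts for at most two edges. So these edges have total
weight at least
\[-2\sum_{n>m}2^{-n}\eta_m\ge-\eta_m\ge
\sum_{n=m}^N\widetilde w(a_n,b_n).\]
Hence $\{a_n,b_n\}_{n=1}^\infty$ is a minimal sequence. In both cases
we have contradicted Theorem \ref{T:Match}.
\end{proof}

In view of Corollary \ref{C:Plane}, one may ask whether the absence
of $\ell_1$ always has a finite-dimensional cause. A variant of the
example of \cite{OO19} shows that it does not.

\begin{proposition}\label{P:Sharp}
There is a bounded uniformly discrete metric space $M$ such that
every finite-dimensional subspace of $\ell_1$ embeds into $\tc(M)$,
but $\ell_1$ does not.
\end{proposition}

\begin{proof}
Put $h(i)=2-1/(m+2)$ for $2^m\le i<2^{m+1}$, $m\ge0$. Let $M$ be $\N$
with $d(i,j)=h(\min\{i,j\})$ for $i\ne j$.

To exclude $\ell_1$ we argue as in \cite{OO20}. Given infinitely many
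disjoint pairs $x_k<y_k$, choose $k$ with $h(x_k)>h(y_1)$. Then
\[d(x_1,x_k)+d(y_1,y_k)=h(x_1)+h(y_1)<d(x_1,y_1)+d(x_k,y_k).\]
So there is no minimal sequence, and Theorem \ref{T:Match} applies.

Let $X\subset\ell_1$ be finite-dimensional. Choose $N$ such that
$\sum_{k\le N}|a_k|\ge\|a\|_1/2$ for all $a=(a_k)\in X$. Let $I$ be
an interval of $2N$ integers on which $h$ has a constant value $c$.
Choose distinct points $u_k,u_k'$, lying in $I$ for $k\le N$ and to
the right of $I$ for $k>N$. For $a\in X$ put
$f=\sum_ka_k(\1_{u_k}-\1_{u_k'})$. Both $f^+$ and $f^-$ have mass
$\|a\|_1$, and at least half of each lies in $I$. Hence there is a
coupling for $f$ which uses only pairs with at least one point in
$I$. These pairs have distance $c$, and all other nonzero distances
in $\supp f$ are at least $c$. By Lemma \ref{L:Compl},
$\|f\|=c\|a\|_1$. So $a\mapsto f/c$ is the required embedding.
\end{proof}

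\end{document}
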